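\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,url}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Lo}{\operatorname{Locus}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}

\title[Lefschetz defect in higher codimension]{Lefschetz defect in higher codimension and families of conics on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be a subvariety of codimension $c$ in a Fano manifold $X$, and let $\delta(Z)$ be the codimension in $\N(X)$ of the span of the curves of $Z$. We prove that if $\delta(Z)>c(c+2)$, then $X$ carries an irreducible family of conics whose components span a subspace of dimension at least $\delta(Z)/c-c$. The bound does not depend on $\dim X$, and nothing is assumed about the contractions or the pseudoindex of $X$. This extends to every codimension the link between the Lefschetz defect and non-elementary conic fibrations. In particular, a Fano $n$-fold has Picard number at most $n(n+r)$, where $r\geq 2$ bounds the ranks of its families of conics.
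\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper $X$ is a complex Fano manifold of dimension $n$. We write $\N(X)$ for its space of real one-cycles up to numerical equivalence, and $\rho_X=\dim\N(X)$ for its Picard number. For a closed subset $Z\subseteq X$, let $\N(Z,X)\subseteq \N(X)$ be the span of the classes of the curves lying in $Z$. The \emph{Lefschetz defect of $Z$} is
\[
\delta(Z):=\codim \N(Z,X).
\]
Its maximum over all prime divisors is Casagrande's invariant $\delta_X$ \cite{Cas12}. At the other extreme, a point has defect $\rho_X$.

For divisors, a large defect always comes from conics. Casagrande showed in \cite{Cas12} that $\delta_X\leq 8$, that $X$ has a del Pezzo surface as a factor when $\delta_X\geq 4$, and that $X$ has a conic bundle of relative Picard number $3$ when $\delta_X=3$. In the opposite direction, Romano \cite{Rom19} proved that a conic bundle of relative Picard number $r$ forces $\delta_X\geq r-1$. Montero and Romano \cite{MR18} then showed that, for Fano $4$-folds other than products of surfaces, $\delta_X=3$ is equivalent to the existence of a conic bundle with $r=3$. The case $\delta_X=3$ is described in all dimensions in \cite{CRS22}, and for $\delta_X=2$ there is a non-elementary conic bundle after a sequence of flips \cite{Cas26}.

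These results rest on a Mori program for $-D$, where $D$ is a divisor computing $\delta_X$. This tool has no counterpart for subvarieties of higher codimension. For a point, the problem is to bound $\rho_X$. A bound exists in each dimension \cite{KMM92}, and $\rho_X\leq 9n/2$ is conjectured (see \cite[Remark 12]{AN16}). This is known for $n\leq 4$ (see \cite{Cas24}), while toric Fano manifolds satisfy $\rho_X\leq 2n$ \cite{Cas06}. The generalized Mukai inequality $\rho_X(\iota_X-1)\leq n$, where $\iota_X$ is the pseudoindex, was proved recently in \cite{OAI26}. It is empty when $\iota_X=1$, and this is the only case in which $\rho_X$ can exceed $n$.

We show that a large defect comes from conics in every codimension. All degrees are anticanonical. A \emph{line} is a rational curve of degree $1$, and a \emph{family of conics} is an irreducible component $\cM$ of the space of genus zero stable maps of degree $2$. The \emph{rank} of $\cM$ is the dimension of the span in $\N(X)$ of the irreducible components of its members. For the family of fibers of a conic bundle $X\to Y$, the rank is $\rho_X-\rho_Y$. We set
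\[
r_X:=\max\big(\{2\}\cup\{\text{ranks of the families of conics on }X\}\big).
\]

\begin{theo}\label{main}
Let $X$ be a Fano manifold and $Z\subset X$ a subvariety of codimension $c$. Then
\[
\delta(Z)\leq c\,(r_X+c).
\]
In other words, if $\delta(Z)>c(c+2)$, then $X$ carries a family of conics of rank at least $\delta(Z)/c-c$.
\end{theo}

The bound is independent of $n$. The subvariety $Z$ may be arbitrarily singular, and $X$ may have small contractions. In a family of rank $r\geq 3$ the general member is irreducible, and it breaks into two lines in at least $r-1$ numerically independent ways. The coefficient of $r_X$ in the theorem is optimal, since there are examples with $\delta(Z)=c\,r_X$ for every $c$ (Example \ref{products}).

Taking $Z$ to be a point, we get a bound on the Picard number which also applies in pseudoindex one.

\begin{coro}\label{picard}
Every Fano manifold $X$ of dimension $n$ satisfies $\rho_X\leq n(n+r_X)$.
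\end{coro}

In our proof the Mori program for $-D$ is replaced by the following existence statement.

\begin{prop}\label{existence}
Let $Z\subsetneq X$ be a subvariety of a Fano manifold, and let $S\subsetneq \N(X)$ be a linear subspace containing $\N(Z,X)$. Then at least one of the following holds:
\begin{itemize}
\item[(a)] some line meeting $Z$ has class outside $S$;
\item[(b)] there is a class $\theta$ of degree $e\geq 2$ such that the genus zero stable maps of class $\theta$ meeting $Z$ sweep out a set of dimension at least $\dim Z+e-1$.
\end{itemize}
\end{prop}

Theorem \ref{main} applies to the subvarieties produced by Mori theory. The case $c=1$ of (b) below was studied in \cite{CD15}, where the sharp bound $\rho_X\leq 3$ is obtained.

\begin{coro}\label{applications}
Let $X$ be a Fano manifold of dimension $n$.
\begin{itemize}
\item[(a)] If a contraction $X\to Y$ has a fiber of dimension $n-c$, then $\rho_Y\leq c(r_X+c)$.
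\item[(b)] If $X$ has a locally unsplit dominating family of rational curves of degree $n+1-c$, then $\rho_X\leq c(r_X+c)+1$.
\item[(c)] Suppose that a relation $\ell+m=\ell'+m'$ among classes of lines holds only when $\{\ell,m\}=\{\ell',m'\}$. Then $\delta(Z)\leq c(c+2)$ for every subvariety $Z$ of codimension $c$. In particular $\rho_X\leq n(n+2)$.
\end{itemize}
\end{coro}

We do not bound $r_X$ itself, and it can grow with $n$ (Example \ref{toric}). So we prove neither the linear bound for $\rho_X$ nor a bound for $\delta(Z)$ in terms of $c$ alone. What Corollary \ref{picard} shows is that, up to a factor $n$ and an additive term $n^2$, bounding $\rho_X$ amounts to bounding the degenerations of a single family of conics.

\subsection*{Methods and outline of the article}
We argue by induction on $c$. Given $Z$, we look for a subvariety of larger dimension whose curves span only a few more classes. Section \ref{prelim} collects the facts on rational curves that we use.

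In Section \ref{enlarging} we prove Proposition \ref{existence} by degenerating rational curves which join $Z$ to a very general point. Two ingredients are borrowed. The first is the divisor relation of Lee and Pandharipande \cite{LP04}. The second is the idea, taken from \cite{OAI26}, of contracting all components that miss the general point and bounding the image of the boundary by freeness. We use neither virtual classes nor quantum cohomology. We then show in Lemma \ref{shrink} that case (b) of the proposition produces the required larger subvariety.

Section \ref{mainsection} deals with case (a), which is the main difficulty. The chain constructions of \cite{BCDD03, ACO04} gain $e-1$ dimensions from a curve of degree $e$, so lines give new classes but no new dimensions. We smooth two intersecting lines to a conic. If this does not produce a larger subvariety, then all the lines of a chain can be moved through one point $z\in Z$. We next consider the convex hull of the classes of the lines through $z$, and prove that lines on a common facet lie in each other's loci (Lemma \ref{twolines}). From $c+1$ independent lines we then build a subvariety of dimension greater than $c$ which meets $Z$ in a nonempty finite set. This is impossible in a smooth variety.

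Section \ref{examples} contains two series of examples.

\section{Preliminaries}\label{prelim}

\subsection{Notations and conventions}
The base field is $\mathbb{C}$. Subvarieties are closed and irreducible. The dimension of a closed set is the largest dimension of its components, and the empty set has dimension $-\infty$. We write $\langle\,\cdot\,\rangle$ for linear span and $\deg\theta:=-K_X\cdot\theta$. There are only finitely many classes of effective curves of a given degree. The two projections of $X\times X$ are $p_1$ and $p_2$.

We denote by $\Mb_{0,k}(\theta)$ the space of $k$-pointed genus zero stable maps to $X$ of numerical class $\theta$, and by $\ev_i$ its evaluation maps \cite{FP97}. It is projective, and each of its components has dimension at least $\deg\theta+n-3+k$. The locus where a given node persists is locally cut out by one equation. When we need a universal family over a subvariety of $\Mb_{0,k}(\theta)$, we pass to a finite cover without further comment. A stable map is called \emph{irreducible} if its domain is.

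A node $\nu$ of a $2$-pointed stable map is \emph{separating} if the two markings lie on different sides of it. We write $\theta_\nu$ for the class of the side containing the first marking. By stability, both sides have positive degree.

\subsection{Loci of rational curves}
Let $\cM\subseteq \Mb_{0,0}(\theta)$ and $A\subseteq X$ be closed subsets. We denote by $\Lo(\cM)_A$ the union of the images of the members of $\cM$ that meet $A$. This set is closed. We put $\Lo(\cM):=\Lo(\cM)_X$, and write $\Lo(\theta)_A$ and $\Lo(\theta)$ when $\cM=\Mb_{0,0}(\theta)$. Inductively,
\[
\Lo(\theta_1,\dots,\theta_k)_A:=\Lo(\theta_k)_{\Lo(\theta_1,\dots,\theta_{k-1})_A}.
\]
Finally, $N(\cM)\subseteq\N(X)$ is the span of the classes of the components of the members of $\cM$. Thus the rank of a family of conics $\cM$ is $\dim N(\cM)$.

Part (a) of the next lemma is the relation of \cite{LP04}, restricted to a curve.

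\begin{lemm}\label{relation}
Consider a family of $2$-pointed stable maps of class $\theta$ over a smooth projective curve $T$. Let $\psi$ be the degree on $T$ of the cotangent line at the second marking.
\begin{itemize}
\item[(a)] If the general member is irreducible, then
\[
\ev_{1*}[T]-\ev_{2*}[T]=\psi\,\theta-\sum_\nu m_\nu\theta_\nu \quad\text{in }\N(X),
\]
where $\nu$ runs over the separating nodes of the members and each $m_\nu$ is positive.
\item[(b)] In general, $\ev_{1*}[T]-\ev_{2*}[T]$ is a linear combination of classes of components of members of the family.
\end{itemize}
\end{lemm}

\begin{proof}
(a) Let $\Sigma\to T$ be the minimal resolution of the total space, with fiber class $f$ and disjoint sections $s_1,s_2$. Each node $\nu$ is replaced by $m_\nu\geq 1$ nodes. For each separating node of a fiber of $\Sigma$, let $P$ be the side meeting $s_1$. Then
\[
s_1-s_2\equiv\psi f-\sum P.
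\]
Indeed, both sides have the same degree on every fiber component, and also on $s_2$ because $\psi=-s_2^2$. These curves span $\N(\Sigma)$. Now push forward to $X$.

(b) After a finite base change, the components of the general member that lie between the two markings form ruled surfaces over $T$, each with two disjoint sections. Apply the displayed equivalence to each of them and add up.
\end{proof}

Every curve in $\Lo(\cM)_A$ is of the form $\ev_2(T)$ for a family of members of $\cM$ with $\ev_1(T)\subseteq A$. Hence (b) gives the standard inclusion
\begin{equation}\label{span}
\N(\Lo(\cM)_A,X)\subseteq \N(A,X)+N(\cM).
\end{equation}
We will often combine it with the following remark: if $\N(A,X)\cap\N(B,X)=0$, then $A\cap B$ is finite.

\begin{lemm}\label{linestep}
Let $Z$ be a subvariety and $\ell\notin\N(Z,X)$ the class of a line. Then every component of $\Lo(\ell)_Z$ has dimension at least $\dim Z$.
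\end{lemm}

\begin{proof}
Let $R\subseteq X\times X$ be the image of $\Mb_{0,2}(\ell)$. By bend-and-break, only finitely many lines pass through two distinct points, so every component of $R$ has dimension at least $n$. As $X\times X$ is smooth, every component of $R\cap(Z\times X)$ has dimension at least $\dim Z$. The map $p_2$ is finite on this set, because $\Lo(\ell)_y\cap Z$ is finite for every point $y$ by \eqref{span}. Its image is $\Lo(\ell)_Z$.
\end{proof}

\subsection{Curves through a fixed point}
Fix a point $x\in X$, a class $\beta$, and an embedding of $X$ by a multiple $H$ of $-K_X$. Let $M_x=\ev^{-1}(x)\subseteq\Mb_{0,1}(\beta)$. The \emph{main component} of a member of $M_x$ is the component carrying the marking. It may be contracted to $x$.

\begin{lemm}[{\cite{MM07}, \cite[\S\S 3.2--3.3]{OAI26}}]\label{contraction}
There is a morphism $\Phi$ from $M_x$ to a weighted projective space with the following properties.
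\begin{itemize}
\item[(a)] The cotangent class at the marking is the pull-back of an ample $\mathbb{Q}$-divisor.
\item[(b)] The image of a stable map depends only on its restriction to the marked main component, on the points where trees are attached to that component, and on the degrees of these trees.
\item[(c)] $\Phi$ is injective on the set of irreducible maps.
\end{itemize}
\end{lemm}

We recall the definition of $\Phi$, which needs no hypothesis on the pseudoindex. Put $x=[1:0:\dots:0]$ and place the marking at $t=\infty$. Write the map on the main component by coprime polynomials in $t$, and multiply them by $\prod(t-t_i)^{H\cdot C_i}$, where the tree $C_i$ is attached at $t_i$. Make the first polynomial monic, and translate $t$ so that its roots have sum zero. The remaining coefficients are not all zero, and up to rescaling $t$ they define the image point.

\section{Enlarging a subvariety}\label{enlarging}

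\begin{proof}[\textbf{Proof of Proposition \ref{existence}}]
Let $c=\codim Z$, and assume that (b) fails. This means that
\begin{equation}\label{notb}
\codim\Lo(\theta)_Z\geq c-\deg\theta+2\qquad\text{whenever }\deg\theta\geq 2.
\end{equation}
A very general point $x\in X\smallsetminus Z$ has the following properties.
\begin{itemize}
\item[(i)] Every rational curve through $x$ is free, and $x$ lies on a member of every component of the space of free rational curves \cite[II.3.11]{Kol96}.
\item[(ii)] If $x\in\Lo(\theta)_Z$, then $\Lo(\theta)_Z=X$.
\item[(iii)] For all classes $\theta$ and $\beta_0$, the irreducible maps in $\Mb_{0,2}(\beta_0)$ with $\ev_1\in\Lo(\theta)_Z$ and $\ev_2=x$ form a set of dimension at most $\deg\beta_0-1-\codim\Lo(\theta)_Z$.
\end{itemize}
For (iii), recall that the free irreducible maps form a space of dimension $\deg\beta_0+n-1$ on which $\ev_1$ is smooth. Take the preimage of $\Lo(\theta)_Z$, and then a general fiber of $\ev_2$. There are only countably many pairs $(\theta,\beta_0)$.

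\medskip\noindent\textbf{Step 1}. \emph{We construct a family of curves joining $Z$ to $x$ whose class is not in $S$.}

Since $X$ is rationally connected, some very free curve passes through $x$ and a point of $Z$ \cite[IV.3.9]{Kol96}. The classes of free curves span $\N(X)$: rational curves span by the cone theorem, and any rational curve deforms to a free one once enough very free curves are attached to it (see \cite[II.7]{Kol96} and \cite[\S 3.6]{OAI26}). Choose a free class outside $S$. By (i) we can attach to our very free curve as many curves of this class as we wish, and then smooth the result keeping the two points fixed.

We obtain an irreducible map through $x$ and $Z$, of class $\beta\notin S$ and degree $b\geq c+2$. Let $F$ be a component of
\[
\ev_1^{-1}(Z)\cap\ev_2^{-1}(x)\subseteq\Mb_{0,2}(\beta)
\]
containing it. The general member of $F$ is irreducible, and $\dim F\geq b-1-c$.

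Forgetting the first marking gives a morphism $F\to M_x$. Since $x\notin Z$, this morphism is generically finite, and it changes neither the main component nor the cotangent line at the second marking. We still write $\Phi$ for its composition with the morphism of Lemma \ref{contraction}. Then
\[
\dim\Phi(F)\geq b-1-c\geq 1.
\]

\medskip\noindent\textbf{Step 2}. \emph{Let $F_\theta\subset F$ be the set of maps whose first marking lies on a tree of class $\theta$ attached to the main component. We show that}
\begin{equation}\label{boundary}
\dim\Phi(F_\theta)\leq b-\deg\theta-1-\codim\Lo(\theta)_Z.
\end{equation}

Suppose that the main component has degree $b_0$, and that $u$ further trees are attached to it. Each of them has positive degree, so $b_0+u\leq b-\deg\theta$. The point where the tree of class $\theta$ is attached maps into $\Lo(\theta)_Z$.

If $b_0>0$, then by (iii) the data in Lemma \ref{contraction}(b) depend on at most $b_0-1-\codim\Lo(\theta)_Z+u$ parameters. If $b_0=0$, then $\Lo(\theta)_Z=X$ by (ii). The data then consist of $u+2$ points on $\PP^1$, which have $u-1$ moduli. There are finitely many possibilities for the discrete data, so \eqref{boundary} follows.

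\medskip\noindent\textbf{Step 3}. \emph{We find the line.}

By \eqref{notb} and \eqref{boundary}, if $\deg\theta\geq 2$ then $\Phi(F_\theta)$ has codimension at least $2$ in $\Phi(F)$. A general complete intersection curve in $\Phi(F)$ avoids these finitely many sets. Lift it to a smooth projective curve $T\to F$ whose general member is irreducible.

For every separating node $\nu$ over $T$, the class $\theta_\nu$ has degree one, so it is the class of a line meeting $Z$. By Lemma \ref{relation}(a),
\[
\psi\,\beta=\ev_{1*}[T]+\sum_\nu m_\nu\theta_\nu .
\]
Here $\psi>0$ by Lemma \ref{contraction}(a), while $\ev_{1*}[T]\in\N(Z,X)\subseteq S$ and $\beta\notin S$. Hence some $\theta_\nu$ is not in $S$.
\end{proof}

The locus in Proposition \ref{existence}(b) may contain curves of many classes, because curves of class $\theta$ may break in many ways. The next lemma passes to the boundary until only conics can break in codimension one. Some dimension is lost in this process, but the result is still larger than $Z$.

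\begin{lemm}\label{shrink}
Let $Z$ be a subvariety of dimension $d$. Let $\theta$ be a class of degree $e\geq 2$ with $\dim\Lo(\theta)_Z\geq d+e-1$. Then there is a subvariety $Y$ of dimension $d+h$, with $h\geq 1$, such that
\[
\dim\N(Y,X)\leq\dim\N(Z,X)+e+h(r_X-2).
\]
\end{lemm}

\begin{proof}
Consider sequences $(\theta_1,\dots,\theta_k)$ of classes of degrees $e_i\geq 1$ with $\sum e_i\leq e$, together with a subvariety $Y\subseteq\Lo(\theta_1,\dots,\theta_k)_Z$ satisfying
\begin{equation}\label{twoineq}
\dim Y\geq d+\sum_i(e_i-1),\qquad \dim Y\geq d+1+\sum_i\max(e_i-2,0).
\end{equation}
Such data exist, with $k=1$ and $\theta_1=\theta$. Choose them so that $\sum(e_i-1)$ is minimal.

There is a projective variety $B$ mapping to
\[
Z\times_X\Mb_{0,2}(\theta_1)\times_X\dots\times_X\Mb_{0,2}(\theta_k)
\]
such that the last evaluation is a generically finite map onto $Y$. A point of $B$ gives a chain of $k$ stable maps, which we call its \emph{links}. Fix an index $i$ with $e_i\geq 3$. Minimality has two consequences.

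First, the general $i$-th link is irreducible. Otherwise, replace $\theta_i$ by the sequence, possibly empty, of the classes of the non-contracted components on the path between its two markings. This lowers $\sum(e_j-1)$, and \eqref{twoineq} still holds for the same $Y$.

Second, the points of $B$ whose $i$-th link has a separating node map to a subset of codimension at least $2$ in $Y$. Otherwise, some prime divisor $Y'\subset Y$ lies in the locus of a sequence obtained by replacing $\theta_i$ with two nonzero effective classes of sum $\theta_i$. Since $e_i\geq 3$, this replacement lowers both right-hand sides in \eqref{twoineq} by at least one. So $Y'$ contradicts minimality.

For each $i$ with $e_i=2$, choose a family of conics $\cM_i$ containing all the $i$-th links. Set
\[
U=\N(Z,X)+\langle\theta_i\mid e_i\neq 2\rangle+\sum_{e_i=2}N(\cM_i).
\]
We claim that $\N(Y,X)\subseteq U$. Let $q=\dim Y$, and let $C\subseteq Y$ be the curve cut out by general members of any $q-1$ very ample linear systems on $X$. Lift $C$ to a smooth curve $T\to B$. By the two observations above, each link of degree at least $3$ is generically irreducible over $T$ and has no separating node. Apply Lemma \ref{relation}(a) to these links and Lemma \ref{relation}(b) to the others. Adding up the relations gives $[C]\in U$.

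Hence a divisor class $D\in U^\perp$ satisfies $D\cdot H_1\cdots H_{q-1}\cdot Y=0$ for all very ample $H_j$, and so for all divisor classes $H_j$. By the Hodge index theorem, $D_{|Y}$ is numerically trivial \cite[Theorem 9.6.3]{Kle05}. This proves the claim.

Let $h=\dim Y-d$, and let $g$ be the number of indices with $e_i=2$. By \eqref{twoineq} we have $h\geq 1$ and $h\geq g$. There are at most $e-2g$ other indices. Therefore
\[
\dim U-\dim\N(Z,X)\leq e-2g+g\,r_X\leq e+h(r_X-2).\qedhere
\]
\end{proof}

\section{Main results}\label{mainsection}

We now study lines near a subvariety that cannot be enlarged by adding few classes.

\begin{defi}
A subvariety $Z\subset X$ is \emph{$s$-maximal} if every subvariety $Y$ with
$\dim\N(Y,X)\leq\dim\N(Z,X)+s$ has $\dim Y\leq\dim Z$.
\end{defi}

\begin{lemm}\label{twolines}
Let $Z$ be an $r_X$-maximal subvariety. Let $C,C'$ be two intersecting lines whose classes $\ell,m$ are linearly independent modulo $\N(Z,X)$, and let $z\in C\cap Z$.
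\begin{itemize}
\item[(a)] We have $z\in\Lo(m)$.
\item[(b)] Suppose that there is a real divisor class $v\in\N(Z,X)^\perp$ such that $v\cdot\ell=v\cdot m=1$, and $v\cdot a\leq 1$ for the class $a$ of every line through $z$. Then $C\subseteq\Lo(m)$.
\end{itemize}
\end{lemm}

\begin{proof}
Put $N=\N(Z,X)$, $d=\dim Z$ and $\gamma=\ell+m$. We divide the proof into four steps.

\medskip\noindent\textbf{Step 1}. \emph{The curve $C\cup C'$ deforms to an irreducible conic.}

Let $\Gamma$ be a component of the locus of reducible maps in $\Mb_{0,0}(\gamma)$ that contains $C\cup C'$. Then $\dim\Gamma\geq n-2$. Each member of $\Gamma$ consists of a line $C_1$ of class $\ell$ and a line $C_2$ of class $m$. Let $R_\Gamma\subseteq X\times X$ be the union of the surfaces $C_1\times C_2$. It is closed and irreducible.

We have $\dim R_\Gamma=\dim\Gamma+2$. Indeed, given $(p,q)\in C_1\times C_2$, the image of the node lies in the finite set $\Lo(\ell)_p\cap\Lo(m)_q$, and only finitely many lines join two distinct points.

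Let $Q$ be a component of $R_\Gamma\cap(Z\times X)$ containing $\{z\}\times C'$, and set $Y=p_2(Q)$. Then $\dim Q\geq d+\dim R_\Gamma-n$. Since $\langle\ell,m\rangle\cap N=0$, the map $Q\to Y$ is finite by \eqref{span}. Moreover $\N(Y,X)\subseteq N+\langle\ell,m\rangle$, so $\dim Y\leq d$ by the maximality of $Z$. It follows that
\[
\dim R_\Gamma=n,\qquad\dim\Gamma=n-2,\qquad\dim Y=d.
\]
Because $Q$ is a component, the second point can be moved along $C_2$ without leaving $Q$. So $Y$ is a union of lines of class $m$, and
\begin{equation}\label{Ym}
Y\subseteq\Lo(m),\qquad m\in\N(Y,X).
\end{equation}

Let $\cM$ be a family of conics containing $\Gamma$. Since $\dim\cM\geq n-1>\dim\Gamma$, its general member is irreducible. Let $R_\cM\subseteq X\times X$ be the set of pairs of points lying on a common member of $\cM$. It is closed and irreducible, and it contains $R_\Gamma$.

If $R_\cM=R_\Gamma$, then $C\subseteq p_2(R_\cM)=p_2(R_\Gamma)\subseteq\Lo(m)$, and both (a) and (b) hold. From now on we assume that $\dim R_\cM\geq n+1$.

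\medskip\noindent\textbf{Step 2}. \emph{Let $\cR\subset\cM$ be the closed set of reducible members whose two lines have given classes $a$ and $a'$. If $Y\subseteq\Lo(\cR)_Z$, then $\Lo(\cR)_p\cap Z$ is finite for every $p\in X$.}

By \eqref{span} and \eqref{Ym} we have $m\in N+\langle a,a'\rangle$. The same holds for $\ell=a+a'-m$. So $a$ and $a'$ are independent modulo $N$, and the assertion follows from \eqref{span}.

\medskip\noindent\textbf{Step 3}. \emph{We prove} (a).

Let $Q'$ be a component of $R_\cM\cap(Z\times X)$ containing $Q$, so that $\dim Q'\geq d+1$. The subvariety $p_2(Q')$ contains $Y$, and the classes of its curves lie in $N+N(\cM)$. By the maximality of $Z$ we get $p_2(Q')=Y$.

Choose a subvariety $P\subseteq\Mb_{0,2}(\gamma)$ which lies over $\cM$ and maps onto $Q'$. If $P$ lay over one of the sets $\cR$ of Step 2, then $Q'\to Y$ would be finite, which is impossible. Since $Q'$ is not contained in the diagonal, the general member of $P$ is therefore irreducible.

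Moving the second marking along these conics gives an irreducible subset of $R_\cM\cap(Z\times X)$ whose closure contains $Q'$, and hence equals $Q'$. So the conics themselves lie in $p_2(Q')=Y$. Setting $W=p_1(Q')$, we obtain
\begin{equation}\label{W}
z\in W\subseteq Z\cap Y.
\end{equation}
Together with \eqref{Ym}, this proves (a).

\medskip\noindent\textbf{Step 4}. \emph{Under the hypothesis of} (b) \emph{we reach a contradiction.}

Let $D=-K_X-v$. Then $D\cdot\gamma=0$, the class $D$ is positive on every curve of $Z$, and it is nonnegative on every line through $z$.

Let $y\in Y$ be general. The fiber of $Q'\to Y$ over $y$ has positive dimension. So there is a smooth projective curve $T\to P$, with irreducible general member, such that $\ev_2(T)=y$ and $\ev_1(T)$ is a curve in $W$. By Lemma \ref{relation}(a),
\[
0<D\cdot\ev_{1*}[T]=-\sum_\nu m_\nu\,D\cdot\theta_\nu .
\]
Hence some member over $T$ is a pair of lines, where the first line meets $W$ and has a class $a$ with $D\cdot a<0$.

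There are finitely many classes of lines, so the same $a$ occurs for a dense set of points $y$. Let $\cR$ be the set of Step 2 for the classes $a$ and $\gamma-a$, and put $W'=W\cap\Lo(a)$. Then $Y\subseteq\Lo(\cR)_{W'}$. By Step 2, each set $\Lo(\cR)_w$ with $w\in W'$ meets $Z$ in finitely many points. Therefore $\dim(Z\cap Y)\leq\dim W'$.

Since $W$ is irreducible, \eqref{W} now forces $W'=W$. So a line of class $a$ passes through $z$, which contradicts $D\cdot a<0$. Thus the hypothesis of (b) implies $R_\cM=R_\Gamma$, and (b) follows from Step 1.
\end{proof}

\begin{prop}\label{nochain}
Let $Z$ be an $(r_X+c)$-maximal subvariety of codimension $c$. Then there is no sequence of lines $C_1,\dots,C_{c+1}$, with classes linearly independent modulo $\N(Z,X)$, such that $C_1$ meets $Z$ and $C_{i+1}$ meets $C_i$ for $1\leq i\leq c$.
\end{prop}

\begin{proof}
Put $N=\N(Z,X)$ and $d=\dim Z$. We start with an observation that will be used twice.

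\smallskip
$(*)$ Let $a_1,\dots,a_i$, with $i\leq c$, be classes of lines that are independent modulo $N$. Let $Z_0=Z$, and let $Z_j$ be a component of $\Lo(a_j)_{Z_{j-1}}$ for $1\leq j\leq i$. Then $\N(Z_i,X)\subseteq N+\langle a_1,\dots,a_i\rangle$, the subvariety $Z_i$ has dimension $d$, and it is $r_X$-maximal.
\smallskip

The inclusion is \eqref{span}, Lemma \ref{linestep} gives $\dim Z_i\geq d$, and the rest follows from the maximality of $Z$.

Suppose now that a sequence as in the statement exists, and let $\ell_i=[C_i]$.

\medskip\noindent\textbf{Step 1}. \emph{Some point $z\in Z$ lies on a line of each of the classes $\ell_1,\dots,\ell_{c+1}$.}

Choose $x_0\in Z\cap C_1$ and $x_i\in C_i\cap C_{i+1}$ for $1\leq i\leq c$. Let $Z_0=Z$, and let $Z_i$ be a component of $\Lo(\ell_i)_{Z_{i-1}}$ containing $C_i$. Fix $j$. Clearly $x_{j-1}\in\Lo(\ell_j)$.

Assume that $x_i\in\Lo(\ell_j)$ for some $i$ with $1\leq i<j$. By $(*)$ we may apply Lemma \ref{twolines}(a) to the subvariety $Z_{i-1}$, the point $x_{i-1}$, the line $C_i$, and a line of class $\ell_j$ through $x_i$. It gives $x_{i-1}\in\Lo(\ell_j)$. By descending induction, $z=x_0$ lies in $\Lo(\ell_j)$.

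\medskip\noindent\textbf{Step 2}. \emph{We construct classes of lines $a_1,\dots,a_{c+1}$, independent modulo $N$, and subvarieties}
\[
\{z\}=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_{c+1}\qquad\text{\emph{with}}\qquad\N(F_i,X)\subseteq\langle a_1,\dots,a_i\rangle .
\]

Write $N_i=N+\langle a_1,\dots,a_i\rangle$. Let $\mathcal{L}_i$ be the finite set of classes $a$ of lines such that $F_i\subseteq\Lo(a)$. For $i\leq c$ we also require the following two conditions.
\begin{itemize}
\item[(1)] $F_i\subseteq Z_i'$, where $Z_0'=Z$ and $Z'_i$ is a component of $\Lo(a_i)_{Z'_{i-1}}$.
\item[(2)] The image of $\mathcal{L}_i$ in $\N(X)/N_i$ spans a subspace $E_i$ of dimension at least $c+1-i$.
\end{itemize}
For $i=0$ they hold by Step 1. Assume that they hold for some $i\leq c$.

The polyhedron
\[
\{v\in E_i^*\mid v\cdot a\leq 1\text{ for all }a\in\mathcal{L}_i\}
\]
is nonempty and contains no affine line, so it has a vertex $v$. The classes $a\in\mathcal{L}_i$ with $v\cdot a=1$ span $E_i$. Among them choose $a_{i+1},m_1,\dots,m_{c-i}$, independent modulo $N_i$. Extend $v$ to a divisor class in $N_i^\perp$.

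Since $F_i\subseteq\Lo(a_{i+1})$, there is an irreducible family of pointed lines of class $a_{i+1}$ whose marked points lie in $F_i$ and dominate it. Let $F_{i+1}$ be the closure of the union of these lines. It is irreducible, and it contains $F_i$ strictly because $a_{i+1}\notin\N(F_i,X)$. By \eqref{span} we have $\N(F_{i+1},X)\subseteq\langle a_1,\dots,a_{i+1}\rangle$. Moreover $F_{i+1}$ lies in a component $Z'_{i+1}$ of $\Lo(a_{i+1})_{Z_i'}$, which gives (1).

It remains to check (2) when $i<c$. Let $C$ be a general line of the family, and let $p\in F_i$ be its marked point. As $p$ is general in $F_i$, the class of every line through $p$ belongs to $\mathcal{L}_i$. By $(*)$ we may therefore apply Lemma \ref{twolines}(b) to the subvariety $Z_i'$, the point $p$, the class $v$, the line $C$, and a line of class $m_j$ through $p$. It gives $C\subseteq\Lo(m_j)$. Hence $m_1,\dots,m_{c-i}\in\mathcal{L}_{i+1}$. These classes are independent modulo $N_{i+1}$, which proves (2).

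\medskip\noindent\textbf{Step 3}. \emph{Conclusion.}

The subvariety $F_{c+1}$ has dimension at least $c+1$ and meets $Z$ at $z$. Since $X$ is smooth, $F_{c+1}\cap Z$ contains a curve. The class of this curve lies in $\langle a_1,\dots,a_{c+1}\rangle\cap N=0$, which is absurd.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Write $r=r_X$. We use induction on $c$, the case $c=0$ being trivial. Suppose that $Z$ has codimension $c\geq 1$ and that $\delta(Z)>c(r+c)$.

A subvariety $Y$ with $\dim Y>\dim Z$ has $\delta(Y)\leq(c-1)(r+c)$ by induction, so $\delta(Z)-\delta(Y)>r+c$. Thus $Z$ is $(r+c)$-maximal.

We construct classes of lines $\ell_1,\dots,\ell_{c+1}$, independent modulo $\N(Z,X)$, and subvarieties $Z_0=Z,Z_1,\dots,Z_{c+1}$, where $Z_i$ is a component of $\Lo(\ell_i)_{Z_{i-1}}$. Suppose that this has been done up to an index $t\leq c$. By $(*)$, the subvariety $Z_t$ has codimension $c$, and
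\[
\N(Z_t,X)\subseteq S:=\N(Z,X)+\langle\ell_1,\dots,\ell_t\rangle .
\]
Since $\delta(Z)>c$, we have $S\neq\N(X)$. Apply Proposition \ref{existence} to $Z_t$ and $S$.

Assume that case (b) holds. Then necessarily $e\leq c+1$. Lemma \ref{shrink} gives a subvariety $Y$ of codimension $c-h$, with $1\leq h\leq c$, such that $\delta(Z)\leq\delta(Y)+t+e+h(r-2)$. Using the induction hypothesis for $Y$, we find
\begin{align*}
\delta(Z)&\leq(c-h)(r+c-h)+2c+1+h(r-2)\\
&=c(r+c)-(h-1)(2c-h+1)\ \leq\ c(r+c),
\end{align*}
against our assumption.

So case (a) holds, and some line meeting $Z_t$ has a class $\ell_{t+1}\notin S$. We take for $Z_{t+1}$ any component of $\Lo(\ell_{t+1})_{Z_t}$. This completes the construction.

Now choose a line $C_{c+1}$ of class $\ell_{c+1}$ meeting $Z_c$. A point of $C_{c+1}\cap Z_c$ lies on a line $C_c$ of class $\ell_c$ meeting $Z_{c-1}$. Continuing in this way, we reach a line $C_1$ meeting $Z$. The sequence $C_1,\dots,C_{c+1}$ contradicts Proposition \ref{nochain}.
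\end{proof}

\begin{proof}[\textbf{Proof of Corollaries \ref{picard} and \ref{applications}}]
A point has codimension $n$ and defect $\rho_X$, which gives Corollary \ref{picard}.

If $Z$ is a component of a fiber of a contraction $\varphi\colon X\to Y$, then $\N(Z,X)\subseteq\ker\varphi_*$. So $\delta(Z)\geq\rho_Y$, and (a) follows.

In (b), the curves of the family through a general point sweep out a set with a component $Z$ of dimension at least $n-c$ \cite[IV.2.6]{Kol96}. By \eqref{span} we have $\dim\N(Z,X)=1$, that is, $\delta(Z)=\rho_X-1$.

In (c), a class of degree two is a sum of two classes of lines in at most one way, so $r_X=2$.
\end{proof}

\begin{rema}
If $\iota_X\geq 2$ there are no lines, and only Section \ref{enlarging} is needed. In the proof of Lemma \ref{shrink}, each link then contributes a single class, and \eqref{twoineq} gives $k(\iota_X-1)\leq h$. Starting from a point and iterating, one recovers the inequality $\rho_X(\iota_X-1)\leq n$ of \cite{OAI26} without Gromov--Witten theory.
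\end{rema}

\section{Examples of families of conics}\label{examples}

The first example shows that the term $c\,r_X$ in Theorem \ref{main} is attained.

\begin{exem}\label{products}
Let $2\leq r\leq 6$, let $S$ be a del Pezzo surface with $\rho_S=r+1$, and let $X=S^c$. Since $-K_S$ is very ample, an irreducible rational curve of degree two on $S$ is a smooth conic. It is a fiber of a conic bundle $S\to\PP^1$, whose family of fibers has rank $r$. Hence a family of conics on $X$ whose class comes from one factor has rank at most $r$, and this value occurs. Any other family of conics has class $\ell+\ell'$, where $\ell$ and $\ell'$ are classes of lines in two different factors, and its rank is at most $2$. So $r_X=r$.

If $E\subset S$ is a line, then $Z=E^c$ has codimension $c$ and
\[
\delta(Z)=c(r+1)-c=c\,r_X .
\]
\end{exem}

A conic bundle on a Fano manifold has relative Picard number at most $8$ \cite{Rom19}. The next example shows that no such absolute bound holds for families of conics, even dominating ones on toric manifolds.

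\begin{exem}\label{toric}
Let $n=2k$, and let $u_0,\dots,u_n$ be generators of $\mathbb{Z}^n$ with sum zero. Let $X$ be the toric Fano manifold of \cite{VK85} whose rays are spanned by the vectors $\pm u_i$. Its maximal cones are spanned by $\{u_i\}_{i\in I}\cup\{-u_j\}_{j\in J}$, where $I,J\subset\{0,\dots,n\}$ are disjoint sets of size $k$. We have $\rho_X=n+2$.

The closures of the general orbits of the one-parameter subgroup $u_0$ form a dominating family of conics $\cM$. Their class $\gamma$ corresponds to the relation $u_0+(-u_0)=0$.

Let $I\sqcup J=\{1,\dots,n\}$ with $|I|=|J|=k$. At the corresponding fixed point, $u_0$ acts with $k$ weights equal to $1$ and $k$ weights equal to $-1$. So the orbits approaching this point break into two lines. One of them lies in the invariant subvariety $Z_J\cong\PP^k$ defined by the rays $-u_j$, $j\in J$. Its class $\ell_I$ corresponds to the relation
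\[
u_0+\sum_{i\in I}u_i=\sum_{j\in J}(-u_j).
\]
The intersection numbers of $\ell_I$ with the divisors of $u_1,\dots,u_n$ form the indicator vector of $I$, and those of $\gamma$ vanish. These indicator vectors span $\mathbb{R}^n$, so $\cM$ has rank at least $n+1$. For $n\geq 8$ it is therefore not the family of fibers of a conic bundle. The subvariety $Z_J$ has codimension $c=k$ and defect $\delta(Z_J)=2c+1$.
\end{exem}

\begin{rema}
It is natural to ask whether $r_X$ is bounded by a linear function of $n$, as the conjectural bound $\rho_X\leq 9n/2$ predicts. By Corollary \ref{picard}, a positive answer would give $\rho_X=O(n^2)$ for all Fano manifolds.
\end{rema}

\end{document}
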